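\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\A}{{\bf A}}
\newcommand{\cS}{{\cal S}}
\newcommand{\Et}{{\rm Et}}
\newcommand{\It}{{\rm It}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf A Short Proof of the Siegel-Weil Theorem for snt-Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Garland and Zhu \cite{GZ1} proved a Siegel-Weil formula for symplectic spaces
carrying a self-dual nilpotent operator $t$. It is the finite-dimensional step
in their Siegel-Weil theorem for loop groups \cite{GZ2}. Their proof carries
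Weil's method over to a pair of non-reductive groups, and it takes the
convergence of the Eisenstein series from the theory of loop groups. In this
paper we deduce the formula from the classical case $t=0$ by a short induction,
and we prove the convergence by counting lattice points. The argument also
weakens their hypothesis $\dim V>6n+2$ to $\dim V>4n$.

We start with the classical case. Fix a number field $F$, with adele ring $\A$,
and a non-trivial character $\psi$ of $\A/F$. For an algebraic group ${\cal G}$
over $F$ we write $[{\cal G}]={\cal G}(F)\backslash{\cal G}(\A)$. Integrals over
$[{\cal G}]$ refer to the invariant measure of total mass $1$. For an $F$-space
$Y$, the Haar measure on $Y_\A$ is the one for which $Y$ has covolume $1$, and
$\cS(Y_\A)$ is the Schwartz-Bruhat space.

Let $(V,(\,,\,))$ be a non-degenerate quadratic space of dimension $m\ge3$ and
Witt index $r$. Its orthogonal group $G$ acts on the right. Let $(M,\la\,,\,\ra)$
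be a symplectic space, and give $M\otimes V$ the product form. Write
$M=M_-\oplus M_+$ with $M_\pm$ Lagrangian, let $\pi_-$ be the projection onto
$M_-$, and put $X=M_-\otimes V$. Given a Lagrangian $U\subset M$, choose a linear
map $\rho:\pi_-(U)\to M_+$ whose graph lies in $U$. For $\phi\in\cS(X_\A)$ set
\[
 \theta(\phi)=\sum_{x\in X}\phi(x),\qquad
 E(\phi,U)=\int_{(\pi_-(U)\otimes V)_\A}
 \psi\bigl(\tfrac12\la x,\rho x\ra\bigr)\phi(x)\,dx .
\]
The integral does not depend on the choice of $\rho$. The sum of the $E(\phi,U)$
is the Siegel Eisenstein series, written as in \cite[\S1]{GZ1}.

\begin{theorem}[Weil {\cite[Proposition 8 and Th\'eor\`eme 5]{W2}}]\label{weil}
\

\noindent{\rm(a)} If $V$ is anisotropic or $m-r>e+1$, then for every
non-negative $\Phi\in\cS(V_\A^e)$,
\[ \int_{[G]}\sum_{x\in V^e}\Phi(xh)\,dh<\infty . \]
{\rm(b)} If $m>\dim M+2$, then for every $\phi\in\cS(X_\A)$,
\[ \sum_{U\ {\rm Lagrangian}}E(\phi,U)=\int_{[G]}\sum_{x\in X}\phi(xh)\,dh . \]
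\end{theorem}

The generalization concerns the following objects, introduced in \cite{GZ1}.

\begin{defn}
An snt-module is a finite-dimensional symplectic space $M$ over $F$ with a
nilpotent operator $t$ such that $\la tu,u'\ra=\la u,tu'\ra$. A submodule is a
$t$-stable subspace, and a $t$-Lagrangian is a Lagrangian submodule. We put
$n=n(M)=\frac12\dim\ker t$.
\end{defn}

In \cite{GZ1}, $M$ is written as a sum of modules $(F[t]/(t^k))^2$, and $n$ is the
number of summands. This agrees with our $n$, but we shall not need the
decomposition.

Fix $l\ge1$ with $t^lM=0$, and let $G_l$ be the algebraic group over $F$ whose
points in an $F$-algebra $R$ are $G(R[t]/(t^l))$. An element $g=\sum t^jg_j$ acts
on $M\otimes V$ by $(u\otimes v)g=\sum t^ju\otimes vg_j$. This action preserves the
symplectic form, and it preserves $Y\otimes V$ for every submodule $Y$. For the
least possible $l$, $G_l$ is the group $G^q$ of \cite{GZ1}. By (\ref{fibre})
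below, the integrals that follow do not depend on $l$.

Suppose that $M_+$ is $t$-Lagrangian. The Lagrangian $M_-$ need not be $t$-stable;
we make it a module by identifying it with $M/M_+$. For $g\in G_l(\A)$ and
$x\in X_\A$, let $x\alpha_g$ and $x\beta_g$ be the components of $xg$ along $M_-$
and $M_+$. In the Weil representation, $g$ acts by
\[
 (g\cdot\phi)(x)=\psi\bigl(\tfrac12\la x\alpha_g,x\beta_g\ra\bigr)\phi(x\alpha_g).
\]
The two sides of the formula are
\[
 \Et(\phi)=\sum_{U\ t\text{-Lagrangian}}E(\phi,U),\qquad
 \It(\phi)=\int_{[G_l]}\theta(g\cdot\phi)\,dg .
\]
Both split into pieces indexed by the submodules $W\subset M_-$. For $x\in X$, let
$W(x)$ be the smallest submodule such that $x\in W(x)\otimes V$ (this is
${\rm Im}\,f_x$ in \cite{GZ1}). It is constant on $G_l(F)$-orbits. Put
\[
 \Et_W(\phi)=\sum_{\substack{U\ t\text{-Lagrangian}\\ \pi_-(U)=W}}E(\phi,U),\qquad
 \It_W(\phi)=\int_{[G_l]}\sum_{W(x)=W}(g\cdot\phi)(x)\,dg .
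\]

\begin{theorem}\label{main}
Suppose that $m>4n$, and that $V$ is anisotropic or $m-r>\frac12\dim M+1$. Then
$\Et(\phi)$ and $\It(\phi)$ converge absolutely for every $\phi\in\cS(X_\A)$, and
\[ \Et(\phi)=\It(\phi). \]
Moreover $\Et_W(\phi)=\It_W(\phi)$ for every submodule $W\subset M_-$.
\end{theorem}

This contains Theorems 7.3 and 8.1 of \cite{GZ1}, which assume $m>6n+2$. Our
Theorem \ref{conv} likewise contains the convergence theorem
\cite[Theorem 3.3]{GZ1}, whose proof is given in \cite{GZ2}. We use no result
from these two papers. Apart from Theorem \ref{weil}, we need only Fourier
analysis on adelic vector spaces and Minkowski's theorem on successive minima.

The proof rests on one observation. By induction on $\dim M$, the pieces $\Et_W$
and $\It_W$ agree for $W\ne M_-$, so only the top piece $W=M_-$ is in question.
The totals $\Et$ and $\It$ do not depend on the choice of $M_+$, but the pieces
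do. \emph{If $t\ne0$, one can choose $M_+$ so that the top piece is zero on both
sides.} It is enough that $M_+$ contain the last non-zero term of the sequence
$tM,t^2M,\dots$.

For example, let $M=(F[t]/(t^2))^2$ with $M_-=F^2$ and $M_+=tM$, so that $X=V^2$.
No $t$-Lagrangian is complementary to $tM$. On the theta side, an element $1+tS$ of
$G_2(\A)$ multiplies $\phi(u,v)$ by $\psi((u,vS))$. Here $S$ is an arbitrary
skew-adjoint operator, so averaging over $S$ removes all linearly independent pairs
$(u,v)$. What is left is Weil's formula for the planes $(W+tM)/tW$, one for each
line $W\subset F^2$. This accounts for the collinear pairs in the explicit identity
of \cite[\S1]{GZ1}.

Several ingredients come from earlier work. Following Weil, Garland and Zhu also
reduce to the top piece by induction on $\dim M$. The subquotients $M_W$ of our
\S5 and the change of Lagrangian both appear in \cite[\S8]{GZ1}, where they serve
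to extend the formula once it has been proved. Garland and Zhu, however, treat the
top piece with $M_-$ and $M_+$ both $t$-stable, and there it does not vanish. This
leads them to gauge measures, a classification of orbits by Witt's theorem over
$F[[t]]$, reduction theory, and a version of Weil's uniqueness theorem. The
observation above replaces all of these steps. Counting subspaces by their
successive minima goes back to Schmidt \cite{S}; our addition is a count in which
the exponent is $\dim\ker t$ instead of $\dim M$. Lemma \ref{height} is a familiar
estimate, which we prove by Weyl's device of squaring. In a different direction,
Liu and Zhu \cite{LZ} prove a convergence criterion for theta integrals on loop
groups and use it to extend the loop formula to isotropic $V$.

In \S2 we construct the special Lagrangian and count submodules. In \S3 we compare
the models of the Weil representation and prove that $\Et$ converges. In \S4 we
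prove that $\It$ converges and that the top pieces vanish. The induction is carried
out in \S5.

\section{Submodules of symplectic, nilpotent $t$-modules}

Throughout, $M$ is an snt-module. Since $t$ is self-dual, the orthogonal
complement of a submodule is a submodule.

\begin{lemma}\label{iso}
Let $I\subset M$ be an isotropic submodule. Then $I$ is contained in a
$t$-Lagrangian, and $I^\perp/I$ is an snt-module with $n(I^\perp/I)\le n(M)$.
\end{lemma}

\pf If $I\ne I^\perp$, nilpotence gives $u\in I^\perp\setminus I$ with $tu\in I$.
Then $I+Fu$ is a larger isotropic submodule, and we can repeat until we reach a
Lagrangian. The number $\dim\ker t=\dim{\rm coker}\,t$ cannot increase on passing
to a submodule or to a quotient, which gives the inequality. \done

\begin{lemma}\label{special}
Suppose that $t\ne0$ on $M$, and let $k\ge1$ be the largest integer with
$t^kM\ne0$. There is a $t$-Lagrangian $L\supset t^kM$, and any such $L$ has the
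following properties.

\noindent{\rm(1)} No $t$-Lagrangian is complementary to $L$.

\noindent{\rm(2)} If $u_1,\dots,u_m\in M$ generate the module $M/L$, then the
skew-symmetric matrix $(\la u_i,t^ku_j\ra)$ is not zero.
\end{lemma}

\pf The submodule $t^kM$ is isotropic because $t^{2k}M=0$, so $L$ exists by Lemma
\ref{iso}. We have $L=L^\perp\subset(t^kM)^\perp=\ker t^k$.

If $M=U\oplus L$ with $U$ a submodule, then $t^kM=t^kU\subset U\cap L=0$, a
contradiction. This proves (1). The form $\la u,t^ku'\ra$ is skew-symmetric and
non-zero, and its radical $\ker t^k$ contains $L+tM$. The $u_i$ span $M/(L+tM)$
over $F$, and (2) follows. \done

We turn to counting submodules. Put $D=[F:{\mathbb Q}]$ and
$M_{\mathbb R}=M\otimes_{\mathbb Q}{\mathbb R}$. Choose a ${\mathbb Z}$-lattice
$\Lambda\subset M$ of full rank and a Euclidean norm on $M_{\mathbb R}$ such that
\[
 t\Lambda\subset\Lambda,\qquad |tu|\le|u|\ \ (u\in M_{\mathbb R}),\qquad
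 |u|\ge1\ \ (0\ne u\in\Lambda).
\]
To obtain them, start from any $\Lambda_0$ and $|\cdot|_0$, put
$\Lambda=\sum_{j\ge0}t^j\Lambda_0$, and let $|u|^2$ be a large multiple of
$\sum_{j\ge0}|t^ju|_0^2$. The \emph{height} $H(U)$ of an $F$-subspace $U\subset M$
is the covolume of $U\cap\Lambda$ in $U_{\mathbb R}$, with $H(0)=1$.

\begin{prop}\label{count}
If $s>2n$, then $\sum_UH(U)^{-s}<\infty$, where $U$ runs over all submodules of $M$.
\end{prop}

\pf The constants $c_i$ below depend only on $M$, $\Lambda$, the norm and $s$. For
a subspace $P$, let $B(P,R)$ be the set of $u\in P\cap\Lambda$ with $|u|\le R$. A
ball of radius $2R$ in $M_{\mathbb R}$ is covered by $c_1$ balls of radius $R/2$.
Taking differences of lattice points within each small ball, we get
\begin{equation}\label{double}
 \#B(P,2R)\le c_1\,\#B(P,R).
\end{equation}

Let $P$ be a submodule. Call a submodule $P'\supset P$ a \emph{successor} of $P$
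if $\dim P'/P=1$; in that case $tP'\subset P$. Let $\lambda(P,P')\ge1$ be the least
length of a vector of $\Lambda$ in $P'\setminus P$. Suppose that
$P'_1,\dots,P'_\nu$ are distinct successors with $\lambda(P,P'_i)\le R$, and pick
$u_i\in B(P'_i,R)\setminus P$. The vectors
\[ u_i+p,\qquad 1\le i\le\nu,\quad p\in B(P,R), \]
are distinct, because $P+F(u_i+p)=P'_i$. The operator $t$ maps them into
$B(P,2R)$, and two of them with the same image differ by an element of
$B(\ker t,4R)$. Hence
\[ \nu\cdot\#B(P,R)\le\#B(P,2R)\cdot\#B(\ker t,4R). \]
The lattice $\ker t\cap\Lambda$ has rank $2nD$, so (\ref{double}) gives
$\nu\le c_2R^{2nD}$ for $R\ge1$. Summing over the ranges
$2^j\le\lambda<2^{j+1}$ and using $s>2n$, we obtain a bound independent of $P$:
\begin{equation}\label{step}
 \sum_{P'\ {\rm successor\ of}\ P}\lambda(P,P')^{-Ds}\le c_3 .
\end{equation}

Now let $U$ be a submodule of dimension $d$. We construct a chain of successors
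$0=U_0\subset U_1\subset\dots\subset U_d=U$. Given $U_{i-1}$, take a shortest
vector $u\in\Lambda$ in $U\setminus U_{i-1}$. Replace it by the last of the vectors
$u,tu,t^2u,\dots$ that lies outside $U_{i-1}$. Since $t$ does not increase
lengths, the new $u$ is still a shortest vector, and now $tu\in U_{i-1}$. Put
$U_i=U_{i-1}+Fu$ and $\lambda_i=|u|=\lambda(U_{i-1},U_i)$.

Let $\mu_1\le\dots\le\mu_{Dd}$ be the successive minima of $U\cap\Lambda$. The
vectors of this lattice that are shorter than $\lambda_i$ lie in $U_{i-1}$, which
has dimension $D(i-1)$ over ${\mathbb Q}$. So $\mu_j\ge\lambda_i$ for $j>D(i-1)$.
By Minkowski's second theorem \cite[Chapter VIII]{C}, the product of the successive
minima of a Euclidean lattice is at most its covolume times a constant depending
only on the rank. Thus
\[ (\lambda_1\cdots\lambda_d)^D\le\mu_1\cdots\mu_{Dd}\le c_4H(U). \]
We sum over all chains, applying (\ref{step}) first to $U_d$, then to $U_{d-1}$,
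and so on. This gives $\sum_{\dim U=d}H(U)^{-s}\le c_4^s\,c_3^d$ for each
$d\le\dim M$. \done

\section{The Weil representation and $t$-Eisenstein series}

We need to vary the Lagrangian $M_+$, so we first remove $M_-$ from the
definitions. For a Lagrangian $L\subset M$, let $\cS_L$ be the space of functions
$f$ on $(M\otimes V)_\A$ such that
\begin{equation}\label{model}
 f(z+y)=\psi\bigl(\tfrac12\la z,y\ra\bigr)f(z)\qquad
 {\rm for}\ y\in(L\otimes V)_\A ,
\end{equation}
and such that $f$ is Schwartz-Bruhat on $(L'\otimes V)_\A$ for one, and hence
every, complement $L'$ of $L$. The function $|f|$ is defined on
$((M/L)\otimes V)_\A$, and integration over this space gives an inner product on
$\cS_L$.

If $L=M_+$, restriction to $X_\A$ identifies $\cS_L$ with $\cS(X_\A)$. By
(\ref{model}), the definitions of \S1 become
\[
 \theta(f)=\sum_{x\in(M/L)\otimes V}f(x),\qquad
 E(f,U)=\int_{((U/U\cap L)\otimes V)_\A}f(y)\,dy ,
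\]
and, when $L$ is $t$-Lagrangian, $(g\cdot f)(z)=f(zg)$. So $\Et$, $\It$, $\Et_W$
and $\It_W$ are expressions in $f\in\cS_L$, with $W$ now a submodule of $M/L$.

For $z\in(M\otimes V)_\A$, the Heisenberg operator $\tau_z$ on $\cS_L$ is given by
$(\tau_zf)(x)=\psi(\frac12\la x,z\ra)f(x+z)$. These operators satisfy
$\tau_z\tau_{z'}=\psi(\frac12\la z,z'\ra)\tau_{z+z'}$, and
\begin{equation}\label{mult}
 (\tau_yf)(x)=\psi(\la x,y\ra)f(x)\qquad{\rm for}\ y\in(L\otimes V)_\A .
\end{equation}
For a second Lagrangian $U$, put
\[ (T_Uf)(z)=E(\tau_zf,U). \]
This is the usual intertwining operator \cite{W1,LV}. We include the proof of the
properties we need.

\begin{lemma}\label{change}
The map $T_U$ is a unitary bijection $\cS_L\to\cS_U$ that commutes with every
$\tau_z$. It preserves $\theta$, and it preserves $E(\,\cdot\,,U')$ for every
Lagrangian $U'$. If $L$ and $U$ are $t$-Lagrangian, it also commutes with $G_l(\A)$.
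\end{lemma}

\pf Translation of the variable of integration shows that $E(\tau_yf,U)=E(f,U)$ for
$y\in(U\otimes V)_\A$. With the composition law for the $\tau_z$, this shows that
$T_Uf$ satisfies (\ref{model}) for $U$. The composition law also gives
$T_U\tau_z=\tau_zT_U$.

Choose an orthogonal decomposition $M=(P\oplus Q)\perp(P'\oplus Q')$ with
$P,Q,P',Q'$ isotropic, $L=Q\oplus Q'$ and $U=P\oplus Q'$. For
$q\in(Q\otimes V)_\A$ and $p'\in(P'\otimes V)_\A$, (\ref{model}) gives
\[ (T_Uf)(q+p')=\int_{(P\otimes V)_\A}\psi(\la p,q\ra)f(p+p')\,dp . \]
Thus $T_U$ is a partial Fourier transform. It is therefore a unitary bijection, and
it preserves $\theta$ by Poisson summation.

Put $f'=T_{U'}f$. For $y\in(U'\otimes V)_\A$, (\ref{mult}) shows that
\[
 \theta(\tau_yf)=\theta(\tau_yf')=\sum_{x\in(M/U')\otimes V}\psi(\la x,y\ra)f'(x).
\]
Hence
\[ \int_{[U'\otimes V]}\theta(\tau_yf)\,dy=f'(0)=E(f,U'). \]
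The left side involves only $\theta$ and the $\tau_y$, so it is unchanged when $f$
is replaced by $T_Uf$.

Finally, let $L$ and $U$ be $t$-Lagrangian and $g\in G_l(\A)$. In a basis of
$U/U\cap L$ that makes $t$ triangular, $g$ acts on $((U/U\cap L)\otimes V)_\A$ by a
block triangular matrix with diagonal blocks in $G(\A)$. So $g$ preserves the Haar
measure, and $E(g\cdot f,U)=E(f,U)$. Since $\tau_z(g\cdot f)=g\cdot(\tau_{zg}f)$, it
follows that $T_U(g\cdot f)(z)=(T_Uf)(zg)$. \done

\begin{lemma}\label{height}
For $f\in\cS_L$ there is a constant $C$ such that
\[ |E(f,U)|\le C\,H(U)^{-m/2} \]
for every Lagrangian $U$. One constant serves for all $f$ in a compact set.
\end{lemma}

\pf Let $K_f(z)$ be the inner product of $\tau_zf$ with $f$. Choose a Lagrangian
complement $M_-$ of $L=M_+$, and write $z=z_-+z_+$. Then
\[
 K_f(z)=\int_{X_\A}\psi(\la x,z_+\ra)\,f(x+\tfrac12z_-)\,
 \overline{f(x-\tfrac12z_-)}\,dx ,
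\]
so $K_f$ is a Schwartz-Bruhat function on $(M\otimes V)_\A$. Put $f'=T_Uf$. By Lemma
\ref{change}, $K_f=K_{f'}$. By (\ref{mult}), the restriction of $K_{f'}$ to
$(U\otimes V)_\A$ is the Fourier transform of $|f'|^2$. Fourier inversion gives
\begin{equation}\label{square}
 |E(f,U)|^2=|f'(0)|^2=\int_{(U\otimes V)_\A}K_f(y)\,dy .
\end{equation}

Use a basis of $V$ to write $M\otimes V=M^m$. There are a constant $C_1$ and a
positive integer $b$ such that
\[ |K_f(z_1,\dots,z_m)|\le C_1\,\kappa(z_1)\cdots\kappa(z_m). \]
Here $\kappa(z)=(1+|z_\infty|)^{-D\dim M-1}$ if the finite part of $z\in M_\A$ lies in
the closure of $b^{-1}\Lambda$, and $\kappa(z)=0$ otherwise. A compact set of
Schwartz-Bruhat functions has a common support and period lattice at the finite
places, and bounded seminorms at infinity. The corresponding $K_f$ inherit these
properties, so $C_1$ and $b$ can be chosen uniformly on such a set.

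The measure on $U_\A$ is the product of Euclidean measure on $U_{\mathbb R}$ with the
measure that gives the closure of $U\cap\Lambda$ mass $H(U)^{-1}$. Therefore
\[
 \int_{U_\A}\kappa(y)\,dy=\frac{b^{D\dim U}}{H(U)}
 \int_{U_{\mathbb R}}(1+|u|)^{-D\dim M-1}\,du .
\]
The last integral is finite and depends only on $\dim U=\frac12\dim M$. So
(\ref{square}) is at most a constant times $H(U)^{-m}$. \done

Combining Lemma \ref{height} with Proposition \ref{count} for $s=m/2$, we obtain

\begin{theorem}\label{conv}
If $m>4n$, the series $\Et(f)$ converges absolutely, and uniformly for $f$ in a
compact subset of $\cS_L$.
\end{theorem}

\section{Theta series}

For $1\le k\le l$, let $N_k$ be the kernel of the reduction map $G_l\to G_k$. It is
unipotent, so $[N_k]$ is compact. We have $G_l=N_1\rtimes G$ and
$N_1=\exp(t{\mathfrak g}[t]/(t^l))$, where ${\mathfrak g}$ is the space of
skew-adjoint operators on $V$. In particular, reduction is surjective on rational
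and on adelic points. For a non-negative or integrable function $\varphi$ on
$[G_l]$,
\begin{equation}\label{fibre}
 \int_{[G_l]}\varphi(g)\,dg=\int_{[G_k]}\int_{[N_k]}\varphi(ag)\,da\,dg ,
\end{equation}
where on the right $g$ is lifted arbitrarily to $G_l(\A)$. Indeed, the right side
defines an invariant measure of total mass $1$.

In this section $L$ is $t$-Lagrangian and $f\in\cS_L$. The next lemma corresponds to
\cite[Lemma 6.1]{GZ1}, where the unipotent variable is absorbed into the test
function. Since that variable stands to the left of the reductive one in
(\ref{fibre}), we remove it by Poisson summation instead.

\begin{lemma}\label{thetaconv}
If $V$ is anisotropic or $m-r>\frac12\dim M+1$, then
\[ \int_{[G_l]}\sum_{x\in(M/L)\otimes V}|f(xg)|\,dg<\infty . \]
\end{lemma}

\pf Put $e=\frac12\dim M$. Choose a basis of $M/L$ in which $t$ sends each vector
into the span of the later ones, and use it to identify $(M/L)\otimes V$ with $V^e$.
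For $a\in N_1(\A)$ and $h\in G(\A)$ we then have
\[ xah=((x_1+w_1)h,\dots,(x_e+w_e)h), \]
where $w_i\in V_\A$ depends only on $a$ and $x_1,\dots,x_{i-1}$.

Every Schwartz-Bruhat function is bounded in absolute value by a non-negative one
\cite[no.~41, Lemme 5]{W1}. So we can choose non-negative
$\Phi_e,\dots,\Phi_0\in\cS(V_\A^e)$ with $\Phi_e\ge|f|$ and
$\Phi_{i-1}\ge|{\cal F}_i\Phi_i|$. Here ${\cal F}_i$ is the Fourier transform in the
$i$-th variable, with kernel $\psi((v,v'))$. Put
\[
 \Sigma_i=\sum_{x\in V^e}
 \Phi_i((x_1+w_1)h,\dots,(x_i+w_i)h,\,x_{i+1}h,\dots,x_eh).
\]
None of $w_1,\dots,w_i$ involves $x_i$, so we may apply Poisson summation in $x_i$.
Since $h$ is orthogonal, this replaces $\Phi_i$ by ${\cal F}_i\Phi_i$, and it replaces
the shift $w_i$ by a factor of absolute value $1$. Hence $\Sigma_i\le\Sigma_{i-1}$,
and
\[ \sum_{x\in V^e}|f(xah)|\le\Sigma_e\le\Sigma_0=\sum_{x\in V^e}\Phi_0(xh). \]
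The lemma follows from (\ref{fibre}) with $k=1$ and Theorem \ref{weil}(a). \done

\begin{lemma}\label{vanish}
Assume the hypothesis of Lemma \ref{thetaconv}. Suppose that $t\ne0$, and let $k$ and
$L$ be as in Lemma \ref{special}. Then
\[ \Et_{M/L}(f)=0,\qquad \It_{M/L}(f)=0 . \]
\end{lemma}

\pf The sum defining $\Et_{M/L}$ is empty by Lemma \ref{special}(1).

Note that $k<l$. Every $a\in N_k(\A)$ is congruent modulo $t^{k+1}$ to $1+t^kS_a$
with $S_a\in{\mathfrak g}_\A$. The map $a\mapsto S_a$ is a homomorphism onto
${\mathfrak g}_\A$, and it carries $N_k(F)$ into ${\mathfrak g}$. Let $v_1,\dots,v_m$
be a basis of $V$, and let $x=\sum u_i\otimes v_i\in M\otimes V$. Then
\[ xa-x=\sum_j t^ku_j\otimes v_jS_a\in(L\otimes V)_\A . \]
Applying (\ref{model}) to $g\cdot f$, for any $g\in G_l(\A)$, we get
\[
 f(xag)=\chi_x(a)f(xg),\qquad
 \chi_x(a)=\psi\Bigl(\tfrac12\sum_{i,j}\la u_i,t^ku_j\ra\,(v_i,v_jS_a)\Bigr).
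\]
The function $\chi_x$ is a character of $N_k(\A)$ that is trivial on $N_k(F)$.

Suppose that the image of $x$ in $(M/L)\otimes V$ has $W(x)=M/L$. This means that the
$u_i$ generate $M/L$, so the skew-symmetric matrix $(\la u_i,t^ku_j\ra)$ is non-zero
by Lemma \ref{special}(2). As $S$ runs over ${\mathfrak g}$, the matrix
$((v_i,v_jS))$ runs over all skew-symmetric matrices. So $\chi_x$ is non-trivial, and
\[ \int_{[N_k]}f(xag)\,da=0 . \]
Summing over these $x$ and applying (\ref{fibre}) gives $\It_{M/L}(f)=0$. The
interchanges are justified by Lemma \ref{thetaconv}. \done

\section{Siegel-Weil formula}

Let $L$ be $t$-Lagrangian and let $W\subset M/L$ be a submodule, with preimage
$\widetilde W\subset M$. Then $I=\widetilde W^\perp$ is a submodule of $L$. Put
\[ M_W=\widetilde W/I,\qquad L_W=L/I . \]
By Lemma \ref{iso}, $M_W$ is an snt-module with $n(M_W)\le n(M)$. Its submodule $L_W$
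is Lagrangian, and $M_W/L_W=W$. In particular $\dim M_W=2\dim W$.

For $f\in\cS_L$, the restriction of $f$ to $(\widetilde W\otimes V)_\A$ is invariant
under $(I\otimes V)_\A$ by (\ref{model}). It therefore defines an element
$f_W\in\cS_{L_W}$.

\begin{lemma}\label{restrict}
Under the hypotheses of Theorem \ref{main},
\[ \Et_W(f)=\Et_W(f_W),\qquad \It_W(f)=\It_W(f_W), \]
where the right sides are formed for $M_W$ and $L_W$.
\end{lemma}

\pf A Lagrangian $U\subset M$ with image $W$ in $M/L$ lies in $\widetilde W$, and so
it contains $I$. Thus $U\mapsto U/I$ is a bijection between the $t$-Lagrangians that
occur in the two sums $\Et_W$. The terms $E(f,U)$ and $E(f_W,U/I)$ are integrals of
the same function over $(W\otimes V)_\A$. This proves the first equality. For the
second, $f\mapsto f_W$ commutes with $G_l(\A)$, and both sums run over the same
elements $x\in W\otimes V$. \done

\noindent{\it Proof of Theorem \ref{main}.} Convergence is given by Theorem \ref{conv}
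and Lemma \ref{thetaconv}. These also show that $\Et=\sum_W\Et_W$ and
$\It=\sum_W\It_W$, with both sums absolutely convergent.

Keeping $V$ and $l$ fixed, we prove by induction on $\dim M$ that $\Et_W=\It_W$ on
$\cS_L$ for every $t$-Lagrangian $L$ and every submodule $W\subset M/L$. If $M=0$,
both sides equal $f(0)$.

Let $M\ne0$. If $W\ne M/L$, then $\dim M_W<\dim M$ and $n(M_W)\le n(M)$, so $M_W$
satisfies the hypotheses of the theorem. Lemma \ref{restrict} and the induction
hypothesis give $\Et_W=\It_W$. Consequently, for every $t$-Lagrangian $L$,
\begin{equation}\label{top}
 \Et-\It=\Et_{M/L}-\It_{M/L}\qquad{\rm on}\ \cS_L .
\end{equation}
It remains to show that this difference is zero. By Lemma \ref{change}, the operators
$T_U$ between the spaces attached to different $t$-Lagrangians are bijections that
preserve both $\Et$ and $\It$. So it is enough to treat one $L$ of our choice.

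If $t=0$ on $M$, then every Lagrangian is $t$-Lagrangian and $N_1$ acts trivially.
Also $\dim M=2n\ge2$, so $m>4n\ge\dim M+2$. By (\ref{fibre}) with $k=1$, the equality
$\Et=\It$ is Theorem \ref{weil}(b).

If $t\ne0$, take $L$ as in Lemma \ref{special}. Both terms on the right side of
(\ref{top}) are then zero by Lemma \ref{vanish}. \done

\end{document}
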